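\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lat}{\mathsf{Lat}}
\newcommand{\CohS}{\mathsf{CohLat}_\sigma}
\newcommand{\CohL}{\mathsf{CohLat}_\lambda}
\newcommand{\JM}{\mathsf{JM}}
\newcommand{\BDGM}{\mathsf{BDGM}}
\newcommand{\Hs}{\mathsf{Hs}}
\newcommand{\CG}{\mathsf{CG}}
\newcommand{\HD}{\mathsf{DH}}
\newcommand{\GvG}{\mathsf{GvG}}
\newcommand{\Hg}{\mathsf{Hg}}
\newcommand{\Urq}{\mathsf{Urq}}
\newcommand{\Plo}{\mathsf{Plo}}
\newcommand{\Filt}{\mathsf{Filt}}
\newcommand{\Idl}{\mathsf{Idl}}
\newcommand{\OF}{\mathsf{OF}}
\newcommand{\Plos}{Plo\v{s}\v{c}ica}
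\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{Dualities for Bounded Lattices via Compact Polarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili, Carai, and Morandi showed that eleven categories from the duality theory of
bounded lattices are connected by explicit equivalences, which commute with explicit dual
equivalences with the category of bounded lattices. We give a short self-contained proof of
their theorem. The spaces of Gehrke-van Gool, Hartung, Urquhart, and \Plos\ can all be viewed
as polarities with a compact relation, and one argument about such polarities handles the
objects and the morphisms of all four. Each comparison functor is then, after a renaming of
points, a composite of two of the dualities, so nothing further has to be verified about it.
The proof also shows that one of the four axioms for morphisms is redundant.
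\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Priestley duality \cite{Pri70} recovers a bounded distributive lattice from its prime
filters. A non-distributive lattice has too few of these, and several substitutes have been
proposed. Urquhart \cite{Urq78} and \Plos\ \cite{Plo95} use maximal disjoint filter-ideal
pairs, Hartung \cite{Har92} the components of such pairs, and Gehrke and van Gool
\cite{GvG14} the filters and ideals that are prime for distributive joins and meets. Dunn and
Hartonas \cite{HD97} use all filters and all ideals. All filters are used in
\cite{Har97,MJ14,BDGM24}, as in the semilattice duality of \cite{HMS74}, while Celani and
Gonz\'alez \cite{CG20} keep only the meet-irreducible ones.

Bezhanishvili, Carai, and Morandi \cite{BCM26} organized these approaches into the categories
of Table~\ref{table} and the functors of Figure~\ref{figure}. Their main theorem says that
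the single arrows in the figure are equivalences and the double arrows isomorphisms, that
each category is dually equivalent to the category $\Lat$ of bounded lattices by an explicit
functor $L$, and that every arrow commutes with $L$ up to natural isomorphism. The bulk of
their proof \cite[Secs.~7--14]{BCM26} concerns the cycle
$\HD\to\GvG\to\Hg\to\Urq\to\HD$. At each step the axioms for the objects and morphisms of one
category are derived from those of the preceding one. Then four natural isomorphisms are
built by reconstructing the points of each kind of space, and finally the functors $L$ are
compared.

\begin{figure}[ht]
\[
\begin{tikzcd}
\CohS \arrow[d,<->] \arrow[r,<->] & \JM \arrow[d,<->] \arrow[r,"\mathbb M"] & \CG \\
\CohL \arrow[r,<->] \arrow[d,"\mathbb E"'] & \BDGM \arrow[r,<->] & \Hs \\
\HD \arrow[d,"\mathbb G"'] & \Urq \arrow[l,"\mathbb D"'] \arrow[r,<->,"\mathbb P"] & \Plo \\
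\GvG \arrow[r,"\mathbb H"'] & \Hg \arrow[u,"\mathbb U"'] &
\end{tikzcd}
\]
\caption{The functors of \cite{BCM26}}\label{figure}
\end{figure}

\begin{table}[ht]
\centering
\begin{tabular}{|lll|}\hline
\textbf{Category} & \textbf{Points of the dual of a lattice} & \textbf{Location}\\ \hline
$\GvG$ & d-prime filters and ideals & Def.~\ref{def:GvG}\\
$\Hg$ & components of maximal pairs & Def.~\ref{def:Hg}\\
$\Urq$, $\Plo$ & maximal pairs & Defs.~\ref{def:Urq}, \ref{def:Plo}\\
$\CohS$, $\CohL$ & filters & Def.~\ref{def:five}\\
$\JM$, $\BDGM$, $\Hs$ & filters & Def.~\ref{def:five}\\
$\HD$ & filters and ideals & Def.~\ref{def:DH}\\
$\CG$ & meet-irreducible filters & Def.~\ref{def:CG}\\ \hline
\end{tabular}
\medskip
\caption{The eleven categories}\label{table}
\end{table}

We prove the same theorem, for the same categories and functors (Theorem~\ref{thm:main}),
without going around the cycle. The proof rests on three observations.
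\begin{enumerate}
\item The objects of $\GvG$, $\Hg$, $\Urq$, and $\Plo$ are polarities $(X,R,Y)$ with $R$
compact. Compactness says that every disjoint filter-ideal pair lies below a point of $R$.
This one property recovers the lattice (Lemma~\ref{lem:rep}) and shows that $L$ is full and
faithful (Theorem~\ref{thm:mor}).
\item A full and faithful $L$ is a dual equivalence as soon as each lattice has one dual
object. So the axioms need to be verified only for concrete spaces of filters and ideals,
where they are nearly immediate.
\item Up to the names of points, each functor in Figure~\ref{figure} takes the lattice of a
space and forms its concrete dual of another kind. It is therefore automatically well
defined, functorial, an equivalence, and compatible with $L$.
\end{enumerate}
Nothing proved in \cite{BCM26} is used, and neither is any of the dualities listed above. We
rely only on Zorn's lemma, general topology (including Alexander's subbasis lemma and the
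compactness of the patch topology), and the textbook facts in Theorem~\ref{thm:standard}.

The theorem and the definitions of the categories and functors are those of \cite{BCM26},
and several of our ingredients are older. The arguments with maximal pairs in
Lemmas~\ref{lem:compact} and~\ref{lem:rep} adapt those of Urquhart \cite{Urq78} and Hartung
\cite{Har92}, and Lemma~\ref{lem:rep}(1) is a point-set form of the compactness of canonical
extensions \cite{GH01}. Compact polarities of Priestley spaces are studied in \cite{GvG14},
and Lemma~\ref{lem:dprime} is essentially contained in \cite[Secs.~3, 5]{GvG14}. Hartung
\cite{Har93} already dualized arbitrary homomorphisms by means of multivalued maps (see
\cite[Sec.~1]{HKS99}). Lemma~\ref{lem:onesided} abstracts an argument used for particular
sets of filters in \cite{BJ11,CG20}, and Section~\ref{sec:CG} follows the ideas of
\cite{CG20}. The results of Section~\ref{sec:five} go back to
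\cite{HMS74,Har97,MJ14,BDGM24}. That polarities with different points can be isomorphic when
morphisms are relations is stressed by Moshier \cite{Mos24}. For another treatment of \Plos\
spaces, see \cite{CHS25}. Our contribution is the common framework and the resulting proof.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and prove two lemmas about maximal pairs. Lattices and their
homomorphisms are bounded. Finite meets, joins, and intersections include the empty ones. A
\emph{filter} of a poset is a nonempty down-directed upset, and $\Filt(A)$ and $\Idl(A)$ are
the lattices of all filters and all ideals of a lattice $A$. Each statement about filters has
an order dual about ideals, which we use freely.

A \emph{coherent lattice} is an algebraic lattice $X$ whose compact elements form a bounded
sublattice $K(X)$. We let $LX$ be the lattice $\{\up k : k\in K(X)\}$, ordered by inclusion.
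The following is standard; see \cite{Nac49} and \cite[Secs.~I-4, II-1, III-1]{GHK03}.

\begin{theorem}\label{thm:standard}
Let $X$ be a coherent lattice and $A$ a lattice.
\begin{enumerate}
\item The map $x\mapsto\{U\in LX : x\in U\}$ is an order-isomorphism $X\to\Filt(LX)$. The
lattice $\Filt(A)$ is coherent, and its compact elements are the principal filters.
\item $LX$ is a basis for the Scott topology, which is sober and has the order of $X$ as its
specialization order.
\item The members of $LX$ and their complements generate the Lawson topology, and Lawson-open
upsets are Scott-open.
\end{enumerate}
\end{theorem}

A compact Scott-open filter is a finite union from $LX$, so being down-directed it belongs to
$LX$. Hence $LX$ is at once the set of compact Scott-open filters, of Lawson-clopen filters,
and of Scott-open principal upsets. The Lawson topology makes $\Filt(A)$ a closed subspace of
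$2^A$. The \emph{lower topology} on $\Filt(A)$ has the sets $\{F : a\in F\}$ as a subbasis of
closed sets.

\begin{definition}
A \emph{labelling} of a set $X$ by filters of $A$ is a map $x\mapsto F_x\in\Filt(A)$. For
$a\in A$ and $F\in\Filt(A)$ we put
\[
s(a)=\{x : a\in F_x\},\qquad s(F)=\{x : F\subseteq F_x\}=\bigcap_{a\in F}s(a).
\]
The labelling is \emph{meet-dense} if $s(F)\subseteq s(a)$ implies $a\in F$. For a labelling
$y\mapsto I_y$ by ideals we define $t(a)$ and $t(I)$ in the same way. In a set of filters or
ideals, each point is its own label.
\end{definition}

The map $s$ sends finite meets in $A$ to intersections, and it is an order-embedding if the
labelling is meet-dense.

A \emph{disjoint pair} is a pair $(F,I)\in\Filt(A)\times\Idl(A)$ with $F\cap I=\varnothing$.
We order these pairs componentwise. By Zorn's lemma each lies below a maximal one. Let $Z_A$
be the set of maximal pairs, and let $X_A\subseteq\Filt(A)$ and $Y_A\subseteq\Idl(A)$ be its
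two projections.

\begin{lemma}\label{lem:compact}
Every set $W$ of disjoint pairs that contains $Z_A$ is compact in the product of the lower
topologies.
\end{lemma}

\begin{proof}
Suppose that the subbasic closed sets $\{(F,I)\in W : a\in F\}$ for $a\in M$ and
$\{(F,I)\in W : b\in I\}$ for $b\in N$ have the finite intersection property. Then no finite
meet from $M$ is below a finite join from $N$. So $M$ and $N$ generate a disjoint pair, and a
maximal pair above it lies in all of these sets. Now apply Alexander's subbasis lemma.
\end{proof}

The join of a finite $M\subseteq A$ is \emph{distributive} if
$b\wedge\bigvee M=\bigvee_{m\in M}(b\wedge m)$ for all $b\in A$. A filter is \emph{d-prime}
if it meets $M$ whenever it contains such a join. (The case $M=\varnothing$ says that it is
proper.)

\begin{lemma}\label{lem:dprime}
The set of d-prime filters is the Lawson closure $\overline{X_A}$ of $X_A$.
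\end{lemma}

\begin{proof}
Suppose that $(F,I)\in Z_A$, that $\bigvee M\in F$ is distributive, and that
$M\cap F=\varnothing$. By maximality, for each $m\in M$ there is $b_m\in F$ with
$b_m\wedge m\in I$. For $b=\bigwedge_m b_m$ we get
$b\wedge\bigvee M=\bigvee_m(b\wedge m)\in F\cap I$, a contradiction. So the members of $X_A$
are d-prime. The d-prime filters form a closed subset of $2^A$, since each defining condition
involves finitely many coordinates.

Conversely, let $F\notin\overline{X_A}$. Then there are $a\in F$ and a finite
$N\subseteq A-F$ such that every member of $X_A$ containing $a$ meets $N$. For each $b\in A$,
\[
b\wedge a=\bigvee_{c\in N}(b\wedge a\wedge c).
\]
Indeed, otherwise some $(G,J)\in Z_A$ has the left side in $G$ and the right side in $J$, and
for $c\in G\cap N$ we get $b\wedge a\wedge c\in G\cap J$. Thus
$a=\bigvee_{c\in N}(a\wedge c)$ is a distributive join that lies in $F$ although none of its
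terms does, and $F$ is not d-prime.
\end{proof}

\section{Compact polarities}\label{sec:core}

This section contains the core of the proof. We treat objects first and morphisms second.

A \emph{polarity} is a triple $P=(X,R,Y)$, where $X,Y$ are topological spaces and
$R\subseteq X\times Y$. It is \emph{compact} if $R$ is a compact subset of $X\times Y$. For
$U\subseteq X$ and $V\subseteq Y$ put $\phi U=Y-R[U]$ and $\psi V=X-R^{-1}[V]$, so that
\[
U\subseteq\psi V\iff R\cap(U\times V)=\varnothing\iff V\subseteq\phi U.
\]
We call $U$ \emph{stable} if $U=\psi\phi U$, and $V$ stable if $V=\phi\psi V$. As in any
Galois connection, $\phi$ and $\psi$ send unions to intersections, stable sets are closed
under intersections, and $\phi,\psi$ are inverse dual isomorphisms between the two lattices
of stable sets. Put
\[
LP=\{U\subseteq X : U\text{ is stable, and }U,\ \phi U\text{ are closed}\}.
\]
The \emph{quasi-orders of $P$} are given by $x\le x'$ iff $R[x']\subseteq R[x]$, and
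$y\le y'$ iff $R^{-1}[y']\subseteq R^{-1}[y]$. Thus $\up x=\psi\phi\{x\}$, and stable sets
are upsets. The modal operators of \cite{BCM26} are $\blacklozenge U=-\phi U$ and
$\Box V=\psi(-V)$. We state all definitions in terms of $\phi$ and $\psi$, which makes them
symmetric in $X$ and $Y$.

\begin{definition}
A \emph{representation} of a lattice $A$ is a compact polarity $(X,R,Y)$, with $X$ labelled
by filters and $Y$ by ideals of $A$, such that
\begin{enumerate}[label=(R\arabic*)]
\item the sets $s(a)$ and $t(a)$ are closed;
\item $xRy$ iff $F_x\cap I_y=\varnothing$;
\item if $a\not\le b$, then $R$ meets $s(a)\times t(b)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rep}
Let $P=(X,R,Y)$ be a representation of $A$.
\begin{enumerate}
\item $R$ meets $s(F)\times t(I)$ iff $F\cap I=\varnothing$. In particular, both labellings
are meet-dense.
\item $\phi s(a)=t(a)$ and $\psi t(a)=s(a)$.
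\item $x\le x'$ iff $F_x\subseteq F_{x'}$.
\item If $U\subseteq X$ is closed, then $\psi\phi U=\bigcap\{s(a) : U\subseteq s(a)\}$. Hence
$F\mapsto s(F)$ is a dual isomorphism from $\Filt(A)$ onto the closed stable subsets of $X$.
\item $s\colon A\to LP$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $F\cap I=\varnothing$, the sets $R\cap(s(a)\times t(b))$ with $a\in F$ and $b\in I$
form a down-directed family of nonempty closed subsets of $R$, so they have a common point.
The converse follows from (R2). If $a\notin F$, taking $I=\down a$ gives a point of
$s(F)-s(a)$.

(2) By (R2), $t(a)\subseteq\phi s(a)$. If $a\notin I_y$, then (1) applied to $(\up a,I_y)$
gives $x\in s(a)$ with $F_x\cap I_y=\varnothing$, so $y\notin\phi s(a)$. The second equality
is dual.

(3) One direction holds because the stable sets $s(a)$ are upsets, and the other by (R2).

(4) Let $y\in\phi U$. By (R2), $R$ misses $U\times t(I_y)$. By compactness it misses
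$U\times t(a)$ for some $a\in I_y$, and then $U\subseteq\psi t(a)=s(a)$. Together with (2),
this gives $\phi U=\bigcup\{t(a) : U\subseteq s(a)\}$. Applying $\psi$ yields the formula,
and the second statement follows from it and meet-density.

(5) By (R1), (1), and (2), $s$ is an order-embedding into $LP$. Let $U\in LP$. By (4) and its
dual, $U=s(F)$ and $\phi U=t(I)$ for some $F$ and $I$. By (1) there is $a\in F\cap I$. Then
$U\subseteq s(a)=\psi t(a)\subseteq\psi\phi U=U$.
\end{proof}

The next lemma recognizes an abstract space as a representation. A family $A$ of subsets of
$X$ \emph{separates} $P$ if for each $(x,y)\notin R$ there is $U\in A$ with $x\in U$ and
$y\in\phi U$.

\begin{lemma}\label{lem:recognize}
Let $P$ be a compact polarity, and let $A\subseteq LP$ separate $P$. If $A$ and $\phi[A]$ are
closed under finite intersections, then $A=LP$, and $P$ is a representation of $A$ with the
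labels $F_x=\{U\in A : x\in U\}$ and $I_y=\{U\in A : y\in\phi U\}$.
\end{lemma}

\begin{proof}
The family $A$ is a bounded sublattice of the lattice of stable sets, $F_x$ is a filter, and
$I_y$ is an ideal. We have $s(U)=U$ and $t(U)=\phi U$, so (R1) holds, and separation gives
(R2). If $U\not\subseteq V=\psi\phi V$, then $R$ meets $U\times\phi V$, which is (R3).
Finally, $A=LP$ by Lemma~\ref{lem:rep}(5).
\end{proof}

If the quasi-orders of $P$ are partial orders, we put
\begin{gather*}
X_0=\bigcup_{y\in Y}\max R^{-1}[y],\qquad Y_0=\bigcup_{x\in X}\max R[x],\\
Z_P=\{(x,y) : x\in\max R^{-1}[y]\text{ and }y\in\max R[x]\}.
\end{gather*}

\begin{lemma}\label{lem:max}
Let $P$ be a representation of $A$ whose quasi-orders are partial orders, and identify points
with their labels by Lemma~\ref{lem:rep}(3). Then $X_0=X_A$, $Y_0=Y_A$, and $Z_P=Z_A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rep}(1), $Z_A\subseteq R$. Hence $Z_A\subseteq Z_P$, $X_A\subseteq X_0$,
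and $Y_A\subseteq Y_0$. For the reverse inclusions, let $xRy$ and choose $(x',y')\in Z_A$
above $(x,y)$. Then $x'Ry$ and $xRy'$. So $x=x'$ if $x\in\max R^{-1}[y]$, and $y=y'$ if
$y\in\max R[x]$.
\end{proof}

We turn to morphisms. For $S\subseteq X\times X'$ and $U\subseteq X'$, put
$\Box_SU=\{x : S[x]\subseteq U\}$. Suppose that $X,X',X''$ are labelled by filters of
$A,A',A''$. For $h\colon A'\to A$ preserving finite meets, and for $S\subseteq X\times X'$
and $S'\subseteq X'\times X''$, define
\begin{gather*}
x\mathrel{S_h}x'\iff h^{-1}(F_x)\subseteq F_{x'},\\
(S'\star S)[x]=\bigcap\{s''(a) : x\in\Box_S\Box_{S'}s''(a)\}.
\end{gather*}
For labellings by ideals and a map $k$ preserving finite joins, $T_k$ and $T'\star T$ are
defined dually.

\begin{lemma}\label{lem:onesided}
Suppose that the labellings are meet-dense. Then $h\mapsto S_h$ is a bijection from the maps
$A'\to A$ preserving finite meets onto the relations $S$ such that $\Box_S$ maps $s'[A']$
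into $s[A]$ and each $S[x]$ is an intersection from $s'[A']$. Moreover,
\[
\Box_{S_h}s'(a)=s(h(a))\qquad\text{and}\qquad S_{h'}\star S_h=S_{hh'}.
\]
\end{lemma}

\begin{proof}
We have $S_h[x]=s'(h^{-1}(F_x))$, and by meet-density this set lies in $s'(a)$ iff
$h(a)\in F_x$. This proves the first formula, so $S_h$ is of the stated kind and determines
$h$. The second formula follows by applying the first twice. Given $S$ of the stated kind,
define $h$ by $s(h(a))=\Box_Ss'(a)$. It preserves finite meets because $\Box_S$ preserves
intersections, and
\[
S[x]=\bigcap\{s'(a) : x\in\Box_Ss'(a)\}=\bigcap\{s'(a) : h(a)\in F_x\}=S_h[x].\qedhere
\]
\end{proof}

\begin{definition}\label{def:mor}
A \emph{morphism} $P\to P'$ of representations is a pair of relations
$S\subseteq X\times X'$ and $T\subseteq Y\times Y'$ such that
\begin{enumerate}[label=(M\arabic*)]
\item if $U\in LP'$, then $\Box_SU\in LP$ and $\phi\Box_SU=\Box_T\phi'U$;
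\item each $S[x]$ is an intersection from $LP'$;
\item each $T[y]$ is an intersection from $\phi'[LP']$;
\item if $xRy$, then $R'$ meets $S[x]\times T[y]$.
\end{enumerate}
Morphisms are composed by $\star$ in each coordinate, and we put
$L(S,T)=\Box_S\colon LP'\to LP$.
\end{definition}

\begin{theorem}\label{thm:mor}
Let $P,P'$ be representations of $A,A'$. Then $h\mapsto(S_h,T_h)$ is a bijection from the
lattice homomorphisms $A'\to A$ onto the morphisms $P\to P'$. Axiom \textup{(M4)} follows
from the other three.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rep}, all labellings are meet-dense, $LP=s[A]$, and $\phi s=t$, and
likewise for $P'$. So by Lemma~\ref{lem:onesided} and its dual, a pair satisfying (M1)--(M3)
has the form $(S_h,T_k)$ for a unique $h$ preserving finite meets and a unique $k$ preserving
finite joins. Conversely, a pair of this form satisfies everything in (M1)--(M3) except
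possibly the equation. That equation reads $t(h(a))=t(k(a))$, that is, $h=k$. Finally, if
$xRy$, then $(h^{-1}(F_x),h^{-1}(I_y))$ is a disjoint pair, so (M4) holds by
Lemma~\ref{lem:rep}(1).
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\mathsf C$ be a class of representations that contains a representation $\Sigma A$ of
each lattice $A$. Then $\mathsf C$ is a category with identities $(\le,\le)$, and
$L\colon\mathsf C\to\Lat$ is a dual equivalence with quasi-inverse $\Sigma$, where
$\Sigma h=(S_h,T_h)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:onesided}, the bijections of Theorem~\ref{thm:mor} turn composition of
homomorphisms into $\star$, and by Lemma~\ref{lem:rep}(3) they send identity maps to
$(\le,\le)$. So $\mathsf C$ is a category and $\Sigma$ is a functor. The formula
$\Box_{S_h}s'=sh$ shows that $L$ is a full and faithful functor and that the isomorphism
$s\colon A\to L\Sigma A$ is natural.
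\end{proof}

From now on, sets $X\subseteq\Filt(A)$ and $Y\subseteq\Idl(A)$ are always related by
disjointness. If $X_A\subseteq X$ and $Y_A\subseteq Y$, then (R1)--(R3) hold for both the
lower and the Lawson topologies. Thus $(X,R,Y)$ is a representation of $A$ in the lower
topologies, by Lemma~\ref{lem:compact}. If $X$ and $Y$ are Lawson-closed, then it is also a
representation in the Lawson topologies, because $R$ is closed in $2^A\times2^A$.

\section{The Gehrke-van Gool and Hartung approaches}

In this section we apply Corollary~\ref{cor:criterion} twice. In both categories the
morphisms are those of Definition~\ref{def:mor}.

\begin{definition}\label{def:GvG}
An object of $\GvG$ is a polarity $(X,R,Y)$ of Priestley spaces such that
\begin{enumerate}[label=(G\arabic*)]
\item the orders of $X$ and $Y$ are the quasi-orders of the polarity;
\item $\phi$ and $\psi$ send clopen upsets to clopen upsets;
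\item the stable clopen upsets of $X$ separate the polarity;
\item a clopen upset $U\subseteq X$ with $X_0\cap\psi\phi U\subseteq U$ is stable, and
dually for $Y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:clopen}
In a representation with $X$ compact and all $s(a)$ clopen, each clopen upset $U\subseteq X$
is a finite union of sets $s(a)$.
\end{lemma}

\begin{proof}
If $x\in U$, then $s(F_x)=\up x\subseteq U$, so by compactness $s(a)\subseteq U$ for some
$a\in F_x$. Finitely many such sets cover $U$.
\end{proof}

\begin{theorem}\label{thm:GvG}
Each $P\in\GvG$ is a representation of $LP$, which consists of the stable clopen upsets. The
functor $L\colon\GvG\to\Lat$ is a dual equivalence, where
$\Sigma A=(\overline{X_A},R,\overline{Y_A})$ carries the Lawson topologies.
\end{theorem}

\begin{proof}
Let $P\in\GvG$. By (G2) and (G3), $R$ is closed, hence compact. By (G2), $\phi$ maps the
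stable clopen upsets of $X$ onto those of $Y$. Both families are closed under finite
intersections, so Lemma~\ref{lem:recognize} applies.

It remains to see that $\Sigma A\in\GvG$. Closed subspaces of $2^A$ are Priestley spaces.
Axiom (G1) is Lemma~\ref{lem:rep}(3), and (G3) follows from (R2) and Lemma~\ref{lem:rep}(2).
For (G2), use Lemma~\ref{lem:clopen} and $\phi\bigcup_is(a_i)=\bigcap_it(a_i)$. In (G4), the
open set $\psi\phi U-U$ misses $X_0$, which is the dense set $X_A$ by Lemma~\ref{lem:max}. So
it is empty.
\end{proof}

\begin{definition}\label{def:Hg}
An object of $\Hg$ is a compact polarity $P=(X,R,Y)$ such that
\begin{enumerate}[label=(H\arabic*)]
\item the quasi-orders of $P$ are partial orders, $X=X_0$, and $Y=Y_0$;
\item $LP$ and $\phi[LP]$ are subbases of closed sets for $X$ and $Y$;
\item $\psi\phi$ and $\phi\psi$ send closed sets to closed sets;
\item $LP$ separates $P$.
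\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:Hg}
Each $P\in\Hg$ is a representation of $LP$. The functor $L\colon\Hg\to\Lat$ is a dual
equivalence, where $\Sigma A=(X_A,R,Y_A)$ carries the lower topologies.
\end{theorem}

\begin{proof}
Let $P\in\Hg$. For finitely many $U_i\in LP$, the set
$\phi\bigcap_iU_i=\phi\psi\bigcup_i\phi U_i$ is closed by (H3). So $LP$, and dually
$\phi[LP]$, is closed under finite intersections, and Lemma~\ref{lem:recognize} applies.

For $\Sigma A$, axiom (H1) follows from Lemmas~\ref{lem:rep}(3) and~\ref{lem:max}, and (H3)
from Lemma~\ref{lem:rep}(4). Axioms (H2) and (H4) hold because $L\Sigma A=s[A]$ and
$\phi s=t$.
\end{proof}

\section{The Urquhart and \Plos\ approaches}

In this section we bring the one-sorted spaces into the same framework. Let $Z$ be a compact
space with quasi-orders $\le_1$ and $\le_2$. Let $Z_i$ be the set $Z$ with the closed
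$\le_i$-upsets as its closed sets, and define
\begin{equation}\label{eq:R}
xRy\iff x\le_1z\text{ and }y\le_2z\text{ for some }z\in Z.
\end{equation}
Then $(Z_1,R,Z_2)$ is a compact polarity. Indeed, the diagonal is a continuous image of $Z$,
so it is compact. The relation $R$ is the downset that the diagonal generates under
${\le_1}\times{\le_2}$, and open subsets of $Z_1\times Z_2$ are downsets. So $R$ and the
diagonal have the same open covers.

For a $\le_1$-upset $C$ and a $\le_2$-upset $D$ we have $\phi C=Z-\down_2C$ and
$\psi D=Z-\down_1D$, which are Urquhart's maps, and
\begin{equation}\label{eq:meet}
R\text{ meets }C\times D\iff C\cap D\ne\varnothing.
\end{equation}
Stable subsets of $Z_i$ are $\le_i$-upsets. So $LZ:=L(Z_1,R,Z_2)$ consists of the stable sets
$C$ for which $C$ and $\phi C$ are closed in $Z$.

\begin{definition}\label{def:Urq}
An object of $\Urq$ is a compact space $Z$ with quasi-orders $\le_1,\le_2$ such that
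\begin{enumerate}[label=(U\arabic*)]
\item $x\le_1y$ and $x\le_2y$ imply $x=y$;
\item $LZ\cup\phi[LZ]$ is a subbasis of closed sets;
\item $\phi(C\cap D)$ and $\psi(\phi C\cap\phi D)$ are closed for $C,D\in LZ$;
\item each $\up_1x$ is an intersection from $LZ$, and each $\up_2x$ is an intersection from
$\phi[LZ]$.
\end{enumerate}
Morphisms are the pairs $(S,T)$ satisfying (M1)--(M3) and $S[z]\cap T[z]\ne\varnothing$ for
all $z$. They are composed by $\star$.
\end{definition}

\begin{theorem}\label{thm:Urq}
For each $Z\in\Urq$, the polarity $(Z_1,R,Z_2)$ is a representation of $LZ$ whose
quasi-orders are $\le_1$ and $\le_2$. The functor $L\colon\Urq\to\Lat$ is a dual equivalence,
where $\Sigma A=Z_A$ carries the product of the lower topologies and $\le_i$ is inclusion in
the $i$th coordinate.
\end{theorem}

\begin{proof}
Let $Z\in\Urq$. Since $\phi Z=\psi Z=\varnothing$, axiom (U3) shows that $LZ$ and $\phi[LZ]$
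are closed under finite intersections. If $(x,y)\notin R$, then
$\up_1x\cap\up_2y=\varnothing$. By (U4) and compactness there are $C,D\in LZ$ with $x\in C$,
$y\in\phi D$, and $C\cap\phi D=\varnothing$. By \eqref{eq:meet},
$x\in C\subseteq\psi\phi D=D$. So $LZ$ separates the polarity, and
Lemma~\ref{lem:recognize} applies. The quasi-orders are $\le_1,\le_2$ by (U4) and
Lemma~\ref{lem:rep}(3). A pair satisfying (M1)--(M3) satisfies (M4) by
Theorem~\ref{thm:mor}, and then $zRz$ and \eqref{eq:meet} give
$S[z]\cap T[z]\ne\varnothing$. Hence the morphisms are those of Definition~\ref{def:mor}.

The space $Z_A$ is compact by Lemma~\ref{lem:compact}. Label $(F,I)\in Z_A$ by the filter $F$
and by the ideal $I$. Then (R1) is clear, and (R2) and (R3) hold because every disjoint pair
lies below a maximal one. Thus $LZ_A=s[A]$ and $\phi s=t$. Now (U2) and (U4) hold by
construction, (U1) holds by maximality, and the sets in (U3) have the form $t(a\wedge b)$ and
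$s(a\vee b)$. Apply Corollary~\ref{cor:criterion}.
\end{proof}

\begin{definition}\label{def:Plo}
An object of $\Plo$ is a compact $T_1$-space $Z$ with a reflexive relation $R$ that satisfies
(U2)--(U4) and the implication $\Rightarrow$ of \eqref{eq:R}. Here $\phi$, $\psi$, $LZ$,
$\le_1$, and $\le_2$ are those of the polarity $(Z,R,Z)$. Morphisms and composition are
defined as in $\Urq$.
\end{definition}

\begin{theorem}\label{thm:Plo}
Replacing $\le_1,\le_2$ by the relation \eqref{eq:R} gives an isomorphism
$\mathbb P\colon\Urq\to\Plo$ that commutes with $L$.
\end{theorem}

\begin{proof}
In an object of $\Plo$, if $x\le_1z$ and $y\le_2z$, then $zRz$ gives $xRy$. So in both
categories $R$ is given by \eqref{eq:R}, and $\le_1,\le_2$ are the quasi-orders of $R$ (for
$\Urq$, by Theorem~\ref{thm:Urq}). Under (U2) and (U4), the closure of $\{x\}$ is
$\up_1x\cap\up_2x$, so (U1) is equivalent to $T_1$. All other conditions in the two
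definitions coincide.
\end{proof}

\section{The Jipsen-Moshier, BDGM, and Hartonas approaches}\label{sec:five}

In this section we show that five of the categories are descriptions of the lattices
$\Filt(A)$ and the maps $h^{-1}$.

\begin{definition}\label{def:five}
In each of the following categories, $Lf=f^{-1}$.
\begin{enumerate}
\item $\CohS$ consists of coherent lattices with the Scott topology, and continuous maps that
preserve all meets and whose left adjoint preserves finite meets.
\item $\CohL$ consists of coherent lattices with the Lawson topology, and continuous maps
that preserve finite meets and have a left adjoint preserving finite meets.
\item An object of $\JM$ is a sober space $X$, ordered by specialization, whose compact open
filters form a basis $LX$ that is a bounded sublattice of the lattice of intersections of
open filters. Morphisms are the maps $f$ for which $f^{-1}$ restricts to a homomorphism
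$LX'\to LX$.
\item An object of $\Hs$ is a Stone space $X$ ordered as a complete lattice, whose clopen
principal upsets form a bounded sublattice $LX$ of the lattice of principal upsets. Each
$\up x$ must be an intersection from $LX$, and the members of $LX$ and their complements must
generate the topology. Morphisms are as in (3).
\item An object of $\BDGM$ is a compact space $X$ ordered as a meet-semilattice with top,
whose clopen filters form a bounded sublattice $LX$ of the lattice of filters. Each $\up x$
must be an intersection from $LX$. Morphisms are the continuous maps $f$ preserving finite
meets such that $f(x)=1$ implies $x=1$, and $y'\wedge z'\le f(x)$ implies $y\wedge z\le x$
for some $y,z$ with $y'\le f(y)$ and $z'\le f(z)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:five}
Let $\Sigma A=\Filt(A)$, with the Scott topology in cases \textup{(1)} and \textup{(3)} and
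the Lawson topology otherwise. In each of the five categories:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Sigma A$ is an object and $L\Sigma A=s[A]$;
\item for each object $X$, the map $x\mapsto F_x=\{U\in LX : x\in U\}$ is an
order-homeomorphism $X\to\Sigma LX$;
\item the morphisms $\Sigma A\to\Sigma A'$ are the maps $\Sigma h=h^{-1}$, for homomorphisms
$h\colon A'\to A$.
\end{enumerate}
Hence $L$ is a dual equivalence, and the five categories are isomorphic by functors that
change at most the topology and commute with $L$.
\end{theorem}

\begin{proof}
(a) This follows from Theorem~\ref{thm:standard} and the comments after it, since the least
filter of $\Filt(A)$ containing $s(a_1),\dots,s(a_n)$ is $s(a_1\vee\dots\vee a_n)$.

(b) For coherent lattices this is Theorem~\ref{thm:standard}. An object of $\JM$ is a
spectral space, and for the moment we give it the patch topology, which is compact
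\cite{Hoc69}. In each of (3)--(5), $X$ is now compact, $LX$ consists of clopen filters, and
$x\mapsto F_x$ is a Lawson-continuous order-embedding. Let $F\in\Filt(LX)$, $U\in F$, and
$V_1,\dots,V_n\in LX-F$. Choose $x_i\in U-V_i$. A lower bound of the $x_i$ in $U$ lies in
$U-\bigcup_iV_i$. By compactness, all sets of this form have a common point $x$, and $F_x=F$.
So the map is onto, and hence a homeomorphism for the Lawson topology. In case (3) it carries
the basis $LX$ of the original topology to the basis of the Scott topology.

(c) In every case the preimage of $s'(a)$ under a morphism $f$ lies in $s[A]$. In (3) and (4)
this is assumed, in (2) and (5) the preimage is a clopen filter, and in (1) it is an open
principal upset. Writing it as $s(h(a))$, we get $f=h^{-1}$ with $h$ preserving finite meets.
Conversely, any such $h^{-1}$ is continuous in both topologies, preserves all meets, and has
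the left adjoint $\ell(F)=\up h[F]$.

The remaining conditions in (3) and (4) say that $h$ preserves finite joins. Those in (1) and
(2) say that $\ell$ preserves finite meets. So do those in (5), since by adjunction they read
$\ell(1)\le x\Rightarrow x=1$ and
$\ell(y'\wedge z')\le x\Rightarrow\ell(y')\wedge\ell(z')\le x$. If $\ell$ preserves finite
meets, then $h$ preserves finite joins, because $\ell(\up a)=\up h(a)$. Conversely, let $h$
preserve finite joins and $c\in\bigcap_{i=1}^n\ell(F_i)$. Choose $a_i\in F_i$ with
$h(a_i)\le c$. Then $\bigvee_ia_i\in\bigcap_iF_i$ and $h(\bigvee_ia_i)\le c$, so
$c\in\ell(\bigcap_iF_i)$.
\end{proof}

\section{The Dunn-Hartonas approach}

In this section we add the ideals to the picture of Section~\ref{sec:five}.

\begin{definition}\label{def:DH}
An object of $\HD$ is a polarity $(X,R,Y)$ with $X,Y\in\CohL$ that satisfies the following
conditions and their duals:
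\begin{enumerate}[label=(D\arabic*)]
\item $R[x]$ is closed for $x\in X$, and $R[U]$ is clopen for clopen $U\subseteq X$;
\item $\phi\{x\}$ is a filter for $x\in X$;
\item $R[x']\subseteq R[x]$ implies $x\le x'$ in the lattice $X$.
\end{enumerate}
A morphism is a pair of $\CohL$-morphisms $f\colon X\to X'$ and $g\colon Y\to Y'$ such that
\begin{enumerate}[label=(\roman*)]
\item $xRy$ implies $f(x)R'g(y)$;
\item $x'R'g(y)$ implies $xRy$ for some $x$ with $x'\le f(x)$, and dually.
\end{enumerate}
The functor $L$ sends $(X,R,Y)$ to $LX$ and $(f,g)$ to $f^{-1}$.
\end{definition}

\begin{theorem}\label{thm:DH}
The functor $L\colon\HD\to\Lat$ is a dual equivalence, where $\Sigma A=(\Filt(A),R,\Idl(A))$
and $\Sigma h=(h^{-1},h^{-1})$. Each object $P$ becomes $\Sigma LP$ after a renaming of
points.
\end{theorem}

\begin{proof}
In $\Sigma A$ the relation $R$ is closed. A clopen subset of $\Filt(A)$ is a finite union of
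nonempty sets $U=s(a)-\bigcup_{i=1}^ns(b_i)$. The filter $\up a$ is the least element of such
a $U$, so $R[U]=\{I : a\notin I\}$. This gives (D1). If $a_i\in F\cap I_i$ for $i=1,\dots,n$,
then $\bigwedge_ia_i\in F\cap\bigcap_iI_i$, which gives (D2). Axiom (D3) follows from
Lemma~\ref{lem:rep}(3).

Let $(X,R,Y)\in\HD$ and $A=LX$. By (D2) and (D3), the lattice orders are the quasi-orders of
the polarity, so principal upsets are stable. For $\up k\in LX$, the set
$\phi(\up k)=\phi\{k\}$ is a clopen filter, so it lies in $LY$. By symmetry,
$\phi\colon LX\to LY$ is a dual isomorphism. By Theorem~\ref{thm:standard}(1), the maps
$x\mapsto F_x=\{U\in A : x\in U\}$ and $y\mapsto I_y=\{U\in A : y\in\phi U\}$ are therefore
order-isomorphisms onto $\Filt(A)$ and $\Idl(A)$. As $\psi\{y\}$ is Scott-open, it contains
$x$ iff $x\in U\subseteq\psi\{y\}$ for some $U\in A$, that is, iff
$F_x\cap I_y\ne\varnothing$. So these maps turn the object into $\Sigma A$.

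Let $(f,g)\colon\Sigma A\to\Sigma A'$ be a morphism. By Theorem~\ref{thm:five}, $f=h^{-1}$
and $g=k^{-1}$ for homomorphisms $h,k\colon A'\to A$. Since
$a\in f(\up h(a))\cap g(\down k(a))$, condition (i) gives $h(a)\le k(a)$. For $x'=\up a$ and
$y=\down h(a)$ the conclusion of (ii) fails, so $x'$ meets $g(y)$, which gives
$k(a)\le h(a)$. Thus $h=k$. Conversely, $(h^{-1},h^{-1})$ clearly satisfies (i), and it
satisfies (ii) with $x=\up h[x']$.
\end{proof}

\section{The Celani-Gonz\'alez approach}\label{sec:CG}

This approach needs only Lemma~\ref{lem:onesided}. We state the definition in terms of closed
sets; the open subbasis of \cite{CG20,BCM26} is $\mathcal K=\{X-U : U\in LX\}$.

\begin{definition}\label{def:CG}
An object of $\CG$ is a $T_0$-space $X$ with a subbasis $LX$ of closed sets such that
\begin{enumerate}[label=(C\arabic*)]
\item $LX$ contains $\varnothing$, is closed under finite intersections, and is a lattice
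under inclusion;
\item $X-U$ is compact for $U\in LX$;
\item if $U,V\in LX$ and $x\notin U\cup V$, then there are $W,D\in LX$ with $x\in W-D$ and
$W\cap(U\cup V)\subseteq D$;
\item if $E$ is an intersection from $LX$ and $\mathcal N\subseteq LX$ is a nonempty
$E$-family none of whose members contains $E$, then $E\not\subseteq\bigcup\mathcal N$.
\end{enumerate}
Here $\mathcal N$ is an \emph{$E$-family} if for $U,V\in\mathcal N$ there are $W\in LX$ and
$D\in\mathcal N$ with $E\subseteq W$ and $W\cap(U\cup V)\subseteq D$. (Nonemptiness is tacit
in \cite{BCM26}; without it (C4) would always fail for $E=\varnothing$.)

A morphism is a relation $S\subseteq X\times X'$ such that $LS:=\Box_S$ maps $LX'$ to $LX$
and preserves binary joins, and each $S[x]$ is nonempty and an intersection from $LX'$.
Morphisms are composed by $\star$.
\end{definition}

\begin{theorem}\label{thm:CG}
For $X\in\CG$, the labelling $F_x=\{U\in LX : x\in U\}$ is meet-dense. The functor
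$L\colon\CG\to\Lat$ is a dual equivalence, where $\Sigma A$ is the set of proper
meet-irreducible filters with closed subbasis $s[A]$, and $\Sigma h=S_h$.
\end{theorem}

\begin{proof}
If $F\in\Filt(LX)$ and $\bigcap F\subseteq U\in LX$, then by (C2) some member of $F$ lies in
$U$. This is meet-density. All $S[x]$ are nonempty iff $\Box_S\varnothing=\varnothing$. So by
Lemma~\ref{lem:onesided}, the morphisms are the relations $S_h$ with $h$ a homomorphism. As
in Corollary~\ref{cor:criterion}, it remains to show that $\Sigma A$ is meet-dense and is an
object.

Let $G$ be a filter and $N\subseteq A-G$ a nonempty set such that for $a,b\in N$ there are
$w\in G$ and $d\in N$ with $w\wedge a\le d$ and $w\wedge b\le d$. By Zorn's lemma there is a
filter $F\supseteq G$ maximal among those missing $N$. It is proper. Two strictly larger
filters contain elements $a$ and $b$ of $N$, respectively, so both contain the corresponding
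$d\notin F$. Hence $F\in\Sigma A$.

Taking $N=\{a\}$ shows that $\Sigma A$ is meet-dense. This gives (C1), and by Alexander's
subbasis lemma also (C2). Taking $G=\{a : E\subseteq s(a)\}$ and
$N=\{a : s(a)\in\mathcal N\}$ gives (C4). For (C3), let $F\in\Sigma A$ and $a,b\notin F$. By
irreducibility there is $d\notin F$ in $(F\vee\up a)\cap(F\vee\up b)$. Then $w\wedge a\le d$
and $w\wedge b\le d$ for some $w\in F$, and we take $W=s(w)$ and $D=s(d)$. The $T_0$ axiom is
clear.
\end{proof}

\section{The resulting category equivalences}

In this final section we identify the comparison functors of \cite{BCM26}. We first recall
their definitions, without assuming that they are well defined.

\begin{definition}\label{def:functors}
\hfill
\begin{enumerate}
\item $\mathbb G\colon\HD\to\GvG$ restricts $(X,R,Y)$ to the subspaces of d-prime elements.
Here $x$ is d-prime if, whenever $\bigwedge M\le x$ for a finite distributive meet in $K(X)$,
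some $m\in M$ is below $x$. It sends $(f,g)$ to the relations $f(x)\le x'$ and $g(y)\le y'$.
\item $\mathbb H\colon\GvG\to\Hg$ restricts objects and morphisms to $X_0$ and $Y_0$, which
are topologized by the traces of the open downsets.
\item $\mathbb U\colon\Hg\to\Urq$ sends $P$ to the subspace $Z_P$ of $X\times Y$, with
$\le_i$ comparing $i$th coordinates. It sends $(S,T)$ to the relations that hold between
$(x,y)$ and $(x',y')$ when $xSx'$ and when $yTy'$, respectively.
\item $\mathbb D\colon\Urq\to\HD$ sends $Z$ to the closed stable subsets $C$ of $Z_1$ and
$D$ of $Z_2$, ordered by reverse inclusion and related when $C\cap D\ne\varnothing$. It sends
$(S,T)$ to $(f,g)$, where $f(C)=\bigcap\{U\in LZ' : C\subseteq\Box_SU\}$ and $g$ is defined
dually.
\item $\mathbb E\colon\CohL\to\HD$ sends $X$ to $(X,\notin,\OF(X))$, where $\OF(X)$ is the
lattice of open filters. It sends $f$ to $(f,r)$, where $r$ is right adjoint to
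$f^{-1}\colon\OF(X')\to\OF(X)$. In the other direction, $\mathbb F\colon\HD\to\CohL$ takes
first components.
\item $\mathbb M\colon\JM\to\CG$ sends $X$ to its meet-irreducible elements other than $1$,
with the traces of the members of $LX$. It sends $f$ to the relation $f(x)\le x'$.
\item $\mathbb N\colon\CG\to\JM$ (also called $\mathbb H$ in \cite{BCM26}) sends $X$ to the
set of all unions $H$ from $\mathcal K$, with open subbasis $\{H : V\subseteq H\}$ for
$V\in\mathcal K$. It sends $S$ to the map
$H\mapsto\bigcup\{V\in\mathcal K' : S^{-1}[V]\subseteq H\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rename}
Let $\Phi$ be one of these constructions. For each object $P$ there is a bijective renaming
of points that turns $\Phi P$ into the object $\Sigma LP$ of the target category. For each
morphism $m$, these renamings turn $\Phi m$ into $\Sigma Lm$.
\end{lemma}

\begin{proof}
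Let $m\colon P\to P'$ and $h=Lm\colon A'\to A$. If the source category is $\HD$, $\CohL$, or
$\JM$, then by Theorems~\ref{thm:five} and~\ref{thm:DH} we may assume that $P=\Sigma A$ and
$m=\Sigma h$. Otherwise $m$ is $(S_h,T_h)$ or, in $\CG$, $S_h$.

For $\mathbb F$ and $\mathbb M$ there is now nothing to prove, and for $\mathbb G$ the claim
is Lemma~\ref{lem:dprime}.

For $\mathbb H$ and $\mathbb U$, replace points by their labels. Lemma~\ref{lem:max} gives
the right sets, and the relations agree because they are defined from the labels. The
topologies agree for $\mathbb U$ by (H2). They agree for $\mathbb H$ by
Lemma~\ref{lem:clopen}, since closed upsets of a Priestley space are intersections of clopen
upsets.

For $\mathbb D$, rename $s(F)$ as $F$ and $t(I)$ as $I$, using Lemma~\ref{lem:rep}(4). By
\eqref{eq:meet} and Lemma~\ref{lem:rep}(1), $s(F)$ meets $t(I)$ iff $F\cap I=\varnothing$. By
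meet-density,
\[
f(s(F))=\bigcap\{s'(a) : s(F)\subseteq s(h(a))\}=s'(h^{-1}(F)),
\]
and dually for $g$.

For $\mathbb E$, put $o(I)=\bigcup_{a\in I}s(a)=\psi\{I\}$, which is an open filter of
$\Filt(A)$. Each open filter $O$ is $o(I)$ for $I=\{a : s(a)\subseteq O\}$, which is an ideal
by the proof of Theorem~\ref{thm:five}(a). Since $s(a)\subseteq o(I)$ iff $a\in I$, the map
$o$ is an order-isomorphism, and we rename $o(I)$ as $I$. Clearly $F\notin o(I)$ iff
$F\cap I=\varnothing$. Also $f^{-1}(o'(I'))\subseteq o(I)$ iff $h[I']\subseteq I$, so $r$
becomes $h^{-1}$.

For $\mathbb N$, the unions from $\mathcal K$ are the sets $X-s(F)$, and by meet-density
$X-s(a)\subseteq X-s(F)$ iff $a\in F$. So renaming $X-s(F)$ as $F$ gives $\Filt(A)$ with the
Scott topology. Since $S_h^{-1}[X'-s'(a)]=X-s(h(a))$, the map becomes $h^{-1}$.
\end{proof}

\begin{theorem}[Bezhanishvili-Carai-Morandi \cite{BCM26}]\label{thm:main}
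\hfill
\begin{enumerate}
\item For each of the eleven categories of Table~\ref{table}, the functor $L$ is a dual
equivalence with $\Lat$, with quasi-inverse $\Sigma$.
\item The categories $\CohS$, $\CohL$, $\JM$, $\BDGM$, and $\Hs$ are isomorphic, and so are
$\Urq$ and $\Plo$. These isomorphisms commute with $L$.
\item Each construction $\Phi$ of Definition~\ref{def:functors} is a well-defined functor and
an equivalence, and $L\Phi\cong L$.
\item Any two composites of these functors with the same source and target are naturally
isomorphic. In particular, $\mathbb{DUHG}$, $\mathbb{GDUH}$, $\mathbb{HGDU}$, and
$\mathbb{UHGD}$ are naturally isomorphic to the identity functors.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1) and (2) collect Theorems~\ref{thm:GvG}, \ref{thm:Hg}, \ref{thm:Urq}, \ref{thm:Plo},
\ref{thm:five}, \ref{thm:DH}, and~\ref{thm:CG}.

The axioms for objects and morphisms, the identities, and the composition are invariant under
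renaming of points. So by Lemma~\ref{lem:rename}, $\Phi$ is a well-defined functor, and the
renamings induce a natural isomorphism $L\Phi\cong L\Sigma L\cong L$. Both functors $L$ here
are dual equivalences, so $\Phi$ is an equivalence. This proves (3).

Two composites $\Psi,\Psi'$ as in (4), possibly empty, satisfy $L\Psi\cong L\cong L\Psi'$.
Since $L$ is full and faithful, $\Psi\cong\Psi'$.
\end{proof}

\begin{remark}
The proof in \cite[Sec.~13]{BCM26} reconstructs the points of each object of $\GvG$, $\Hg$,
and $\Urq$ from its lattice $A$. We did not need this, but it follows quickly. For $\Hg$ it
is Lemma~\ref{lem:max} together with (H1) and (H2). For $\Urq$, the pairs $(F_z,I_z)$ are
pairwise incomparable by (U1), and every disjoint pair lies below one of them by
Lemma~\ref{lem:rep}(1) and \eqref{eq:meet}. So they are exactly the maximal pairs, and (U2)
gives the topology. For $\GvG$, the labelling embeds $X$ as a closed subspace of $\Filt(A)$
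containing $X_A$. If $\bigvee M$ is distributive and $U=\bigcup_{m\in M}s(m)$, then
$\psi\phi U=s(\bigvee M)$, which equals $U$ by Lemma~\ref{lem:dprime} and (G4). So all labels
are d-prime, and $X=\overline{X_A}$.
\end{remark}

\end{document}
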